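\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{conj}[theo]{Conjecture}
\numberwithin{equation}{section}
\newcommand\la{\lambda}
\newcommand\al{\alpha}
\newcommand\ka{\kappa}
\newcommand\Ch{\mathrm{Ch}}
\newcommand\ba{\bar a}
\newcommand\bu{\bar u}
\newcommand\bq{\bar q}

\title{Products of Jack characters\\ and the $b$-conjecture for two hooks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We prove the $b$-conjecture and the Matching-Jack conjecture of Goulden and Jackson, in every genus, when two of the three partitions are hooks or have no part larger than $2$, the third being arbitrary. We obtain an explicit positive formula for the product of the Jack characters of two cycles, which proves this case of a conjecture of \'Sniady. These results follow from a bilinear identity for Jack polynomials.
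\end{abstract}

\section{Introduction}

Goulden and Jackson~\cite{GJ} discovered a link between Jack polynomials and graphs drawn on surfaces, which is still largely conjectural.

Let $J_\xi=\sum_\rho\theta^\xi_\rho\,p_\rho$ be the expansion of a Jack polynomial with parameter $\al$ in power sums. The \emph{Jack character} indexed by $\mu$ is the function
\[\Ch_\mu(\xi)=z_\mu\binom{|\xi|-|\mu|+m_1(\mu)}{m_1(\mu)}\,\theta^\xi_{\mu,1^{|\xi|-|\mu|}},\]
taken to be zero for $|\xi|<|\mu|$. For $\al=1$ it is a normalized character of the symmetric group.

Lassalle~\cite{La} expanded these functions in free cumulants. His tables led him to predict a combinatorial scheme in which $\al$ and $\beta=1-\al$ act as separate weights. One of his main objects is the polynomial $\tilde K_{r,s}$, which expresses $\Ch_r\Ch_s-\Ch_{r,s}$. We are concerned with such products, expanded in the Jack characters themselves. The relevant weights are then $\al$ and
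\[b=\al-1=-\beta.\]

Three families of coefficients are involved. The first one is defined by
\[\Ch_\mu\Ch_\nu=\sum_\la g^\la_{\mu\nu}\,\Ch_\la.\]
For the other two, let $p,q,\bq$ be three independent sets of power sums, let $j_\xi$ be the squared norm of $J_\xi$, and write
\begin{equation}\label{tau}
\begin{split}
\tau&=\sum_\xi\frac{J_\xi(p)J_\xi(q)J_\xi(\bq)}{j_\xi}
=\sum_{|\la|=|\mu|=|\nu|}\frac{c^\la_{\mu\nu}}{z_\la\al^{l(\la)}}\,p_\la q_\mu\bq_\nu,\\
F&=\al\log\tau=\sum_{n\ge1}\frac1n\sum_{|\la|=|\mu|=|\nu|=n}h_{\la\mu\nu}\,p_\la q_\mu\bq_\nu.
\end{split}
\end{equation}
For $b=1$ the number $h_{\la\mu\nu}$ counts rooted bipartite maps with face degrees $2\la$ and vertex degrees $\mu$ and $\nu$. For $b=0$ it counts the orientable ones.

Denote by $\mathcal P_d$ the set of polynomials $\sum_{0\le 2i\le d}a_i\,\al^ib^{d-2i}$ with nonnegative integers $a_i$. It is contained in $\mathbf N[b]$. Put $\|\mu\|=|\mu|-l(\mu)$.

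\begin{conj}\label{conj}
(i) One has $h_{\la\mu\nu}\in\mathcal P_d$ with $d=n+2-l(\la)-l(\mu)-l(\nu)$.

(ii) One has $c^\la_{\mu\nu}\in\mathcal P_d$ with $d=\|\mu\|+\|\nu\|-\|\la\|$.

(iii) One has $g^\la_{\mu\nu}\in\mathcal P_d$ with $d=\|\mu\|+\|\nu\|-\|\la\|$.
\end{conj}

With $\mathbf N[b]$ in place of $\mathcal P_d$, the first two statements are the $b$-conjecture and the Matching-Jack conjecture of~\cite{GJ}. The sharper form above is stated by Mozgovoy~\cite{Mo}. The third statement is due to \'Sniady~\cite{Sn}.

Do\l\k ega and F\'eray~\cite{DF1,DF2} proved that these quantities are polynomials in $b$. Their coefficients are known to be integers: see~\cite{BD} for $c$, \cite{BDD,T} for $g$ and~\cite{Mo} for $h$. The open problem is positivity.

La Croix~\cite{LC} proved it for the sums of $h_{\la\mu\nu}$ over all $\mu$ and $\nu$ of given lengths. Chapuy and Do\l\k ega~\cite{CD} showed that summing over $\nu$ alone is enough. This settles the individual coefficients with $\nu=(n)$, the case $\mu=\nu=(n)$ being also treated in~\cite{KV}. However the length of a partition does not single out a hook $(r,1^{n-r})$ with $2<r<n$, and hooks are what the characters $\Ch_r$ require. For them Thibon~\cite{T} recently obtained positivity when $r\le9$, or when the Euler genus $d$ is at most $4$.

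Our main result adds to La Croix's theorem a complete control of the parts equal to $1$.

\begin{theo}\label{main}
Let $\la$ be a partition of $n\ge1$, and let $l,m,\bar l,\bar m$ be nonnegative integers. Then
\[\sum_{\substack{l(\mu)=l\\ m_1(\mu)=m}}\ \sum_{\substack{l(\nu)=\bar l\\ m_1(\nu)=\bar m}}h_{\la\mu\nu}\ \in\ \mathcal P_{n+2-l(\la)-l-\bar l}.\]
\end{theo}

Call a partition \emph{elementary} if it has one of the forms
\[(r,1^j),\qquad(2^i,1^j),\qquad(3,2^i,1^j).\]
Such a partition is determined by its weight, its length and its number of parts $1$.

\begin{theo}\label{cor}
Statements (i) and (ii) of Conjecture~\ref{conj} are true whenever two of the partitions $\la,\mu,\nu$ are elementary. Statement (iii) is true whenever $\mu$ and $\nu$ are elementary.
\end{theo}

There is no restriction on the third partition or on the genus. For two rows the product is given explicitly in Theorem~\ref{rows}. The first values are
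\begin{equation*}
\begin{split}
\Ch_2\Ch_2={}&\Ch_{2,2}+4\Ch_3+2b\,\Ch_2+2\al\,\Ch_{1,1},\\
\Ch_3\Ch_2={}&\Ch_{3,2}+6\Ch_4+6b\,\Ch_3+6\al\,\Ch_{2,1},\\
\Ch_4\Ch_2={}&\Ch_{4,2}+8\Ch_5+12b\,\Ch_4+8\al\,\Ch_{3,1}+4\al\,\Ch_{2,2},\\
\Ch_3\Ch_3={}&\Ch_{3,3}+9\Ch_5+18b\,\Ch_4+9\al\,\Ch_{3,1}+9\al\,\Ch_{2,2}\\
&+(3\al+6b^2)\Ch_3+9\al b\,\Ch_{2,1}+3\al^2\,\Ch_{1,1,1}.
\end{split}
\end{equation*}

For $b=0$ and $b=1$ a part $1$ is a leaf of a map, and leaves are easily removed. For other values of $b$ no model of $\tau$ by maps is available. We show that $\tau$ nevertheless obeys an exact rule for removing a leaf, and we integrate this rule into a closed formula. We do not prove Conjecture~\ref{conj} in general, nor the case where only one partition is a hook.

Section 2 collects the classical facts that we use. In Section 3 we describe the eigenvectors of the Lax operator of Nazarov and Sklyanin. They give the rule for removing a leaf in Section 4, and the bilinear identity in Section 5. Section 6 contains a subtraction-free recurrence. Theorems~\ref{main} and~\ref{cor} are proved in Section 7, and Section 8 treats two rows.

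\section{Generalities}

We follow~\cite[Section 6.10]{Ma} and~\cite{S}. Every coefficient considered below is a rational function of $\al$. Hence we may assume that \emph{$\al$ is a positive irrational number}.

\subsection{Jack polynomials}

A partition $\mu$ has weight $|\mu|$, length $l(\mu)$ and multiplicities $m_i(\mu)$, and $z_\mu=\prod_ii^{m_i(\mu)}m_i(\mu)!$. The algebra $\Lambda=\mathbf R[p_1,p_2,\ldots]$ is graded by $\deg p_k=k$. It carries the positive definite scalar product $\langle p_\la,p_\mu\rangle=\delta_{\la\mu}\al^{l(\la)}z_\la$, for which the adjoint of $p_k$ is $p_k^\perp=\al k\,\partial/\partial p_k$.

The $J_\xi$ form an orthogonal basis, and the coefficient of $p_1^{|\xi|}$ in $J_\xi$ is $1$. The \emph{content} of a node $(i,j)$ is $\al(j-1)-(i-1)$. Since $\al$ is irrational, distinct nodes have distinct contents. We have
\begin{equation}\label{cauchy}
\sum_\xi\frac{J_\xi(p)J_\xi(q)}{j_\xi}=\exp\Big(\sum_{k\ge1}\frac{p_kq_k}{\al k}\Big),
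\end{equation}
and the value of $J_\xi$ at $p_1=p_2=\cdots=u$ is
\[(u)_\xi=\prod_{(i,j)\in\xi}\big(u+\al(j-1)-(i-1)\big).\]

\subsection{The transition measure}

We write $\ka\nearrow\xi$ when $\xi$ is obtained by adding one node to $\ka$, and $[\xi/\ka]$ for the content of this node. The Pieri formula has the form
\[p_1J_\ka=\sum_{\xi:\,\ka\nearrow\xi}\pi_{\ka\xi}\,J_\xi,\qquad\pi_{\ka\xi}>0.\]
By a theorem of Kerov~\cite{K} (see also~\cite[Theorem 6.1]{La}, where contents are divided by $\al$), one has
\begin{equation}\label{kerov}
G_\xi(z):=\sum_{\eta:\,\xi\nearrow\eta}\frac{\pi_{\xi\eta}}{z-[\eta/\xi]}
=\frac{\prod_{\ka:\,\ka\nearrow\xi}\big(z-b-[\xi/\ka]\big)}{\prod_{\eta:\,\xi\nearrow\eta}\big(z-[\eta/\xi]\big)}.
\end{equation}

\subsection{Changes of variable}

For a power series $g(w)=\sum_{k\ge1}g_kw^k$ we put $p[g]=\sum_kg_kp_k$. If the $p_k$ are the power sums of an alphabet $X$, then $p[g]=\sum_{x\in X}g(x)$.

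We use three operations on formal series in the $p_k$. For $f=w+O(w^2)$ let $\sigma_f$ be the algebra morphism, and for $v=O(w^2)$ let $V_v$ be the derivation, such that
\[\sigma_f\,p[g]=p[g\circ f],\qquad V_v\,p[g]=p[vg'].\]
Here a prime denotes $d/dw$. Note that $V_v$ strictly raises the degree. The third operation is the derivation
\[D=\sum_{k\ge1}k\,w^k\frac{\partial}{\partial p_k},\qquad D\,p[g]=wg'.\]
The chain rule gives
\begin{equation}\label{chain}
D(\sigma_f\phi)=\frac{wf'}{f}\;\big(\sigma_fD\phi\big)\Big|_{w\to f(w)},
\end{equation}
where $\sigma_f$ acts on the coefficient of each power of $w$.

\section{The Lax operator}

We grade $\Lambda[w]$ by $\deg w=1$, and extend the scalar product by $\langle w^i\phi,w^j\chi\rangle=\delta_{ij}\langle\phi,\chi\rangle$ for $\phi,\chi\in\Lambda$. For $\phi\in\Lambda$ define
\begin{equation}\label{lax}
L(w^m\phi)=\sum_{k=1}^mw^{m-k}p_k\phi+bm\,w^m\phi+\sum_{k\ge1}w^{m+k}p_k^\perp\phi,
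\end{equation}
\[\Gamma(w^m\phi)=p_{m+1}\phi,\qquad\nabla\phi=\sum_{k\ge1}w^{k-1}p_k^\perp\phi.\]
The operator $L$ is self-adjoint and preserves the degree. The maps $\Gamma:\Lambda[w]\to\Lambda$ and $\nabla:\Lambda\to\Lambda[w]$ are adjoint to each other. Directly from the definitions, for $\phi\in\Lambda$ and $\chi\in\Lambda[w]$,
\begin{equation}\label{shift}
L\phi=w\nabla\phi=\al D\phi,\qquad L(w\chi)=\Gamma\chi+w(L+b)\chi.
\end{equation}

We rely on the following result of Nazarov and Sklyanin~\cite[Theorem 2]{NS}. For this formulation see~\cite[Section 3]{BDD} or~\cite{MM}.

\begin{theo}\label{ns}
For every partition $\xi$, the value of $(z-L)^{-1}J_\xi$ at $w=0$ is $G_\xi(z)J_\xi$.
\end{theo}

The next two propositions are essentially due to Mickler and Moll~\cite{MM} and Mickler~\cite{Mi}. We include proofs in the normalization that we need.

\begin{prop}\label{eigen}
There are pairwise orthogonal vectors $\psi_{\ka\xi}\in\Lambda[w]$, indexed by the pairs $\ka\nearrow\xi$ and homogeneous of degree $|\ka|$, such that
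\[L\psi_{\ka\xi}=[\xi/\ka]\,\psi_{\ka\xi},\qquad\langle\psi_{\ka\xi},\psi_{\ka\xi}\rangle=j_\ka/\pi_{\ka\xi},\]
and
\begin{align}
\psi_{\ka\xi}\big|_{w=0}&=J_\ka,& J_\ka&=\sum_{\xi:\,\ka\nearrow\xi}\pi_{\ka\xi}\,\psi_{\ka\xi},\label{down}\\
\Gamma\psi_{\ka\xi}&=J_\xi,& \frac{\nabla J_\xi}{j_\xi}&=\sum_{\ka:\,\ka\nearrow\xi}\frac{\pi_{\ka\xi}}{j_\ka}\,\psi_{\ka\xi}.\label{up}
\end{align}
\end{prop}

\begin{proof}
Let $E_x$ be the orthogonal projection on the eigenspace of $L$ for the eigenvalue $x$. Take residues in Theorem~\ref{ns}. The value of $E_xJ_\ka$ at $w=0$ is $\pi_{\ka\xi}J_\ka$ if $x=[\xi/\ka]$ for some $\xi$, and zero otherwise. For any partition $\eta$ we have
\[\langle E_xJ_\ka,E_xJ_\eta\rangle=\big\langle(E_xJ_\ka)|_{w=0},J_\eta\big\rangle.\]
In particular $E_xJ_\ka=0$ in the second case. Defining $\psi_{\ka\xi}=\pi_{\ka\xi}^{-1}E_{[\xi/\ka]}J_\ka$, we get all statements except (\ref{up}).

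Now write $(z-L)^{-1}J_\xi=G_\xi(z)J_\xi+w\chi$ and apply $z-L$. By (\ref{shift}) we obtain
\[(z-b-L)\chi=G_\xi(z)\nabla J_\xi,\qquad\Gamma\chi=(zG_\xi(z)-1)J_\xi,\]
and therefore
\[\big\langle(z-b-L)^{-1}\nabla J_\xi,\nabla J_\xi\big\rangle=\big(z-1/G_\xi(z)\big)\,j_\xi.\]
Comparing poles with (\ref{kerov}), we see that $E_x\nabla J_\xi=0$ unless $x$ is the content of a removable node of $\xi$.

Let $\ka\nearrow\xi$. The only node which is both addable to $\ka$ and removable from $\xi$ is $\xi/\ka$. Hence
\[\pi_{\ka\xi}\,j_\xi=\langle p_1J_\ka,J_\xi\rangle=\langle J_\ka,\nabla J_\xi\rangle=\pi_{\ka\xi}\langle\psi_{\ka\xi},\nabla J_\xi\rangle.\]
Put $d_\ka=\pi_{\ka\xi}j_\xi/j_\ka$ and $n=|\xi|$. The orthogonal projection of $\nabla J_\xi$ on the span of these $\psi_{\ka\xi}$ is thus $\sum_\ka d_\ka\psi_{\ka\xi}$. Its squared norm is $j_\xi\sum_\ka d_\ka$.

The adjoint of the Pieri formula is $p_1^\perp J_\xi=\sum_\ka d_\ka J_\ka$, and the coefficient of $p_1^{n-1}$ gives $\sum_\ka d_\ka=\al n$. But we also have
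\[\langle\nabla J_\xi,\nabla J_\xi\rangle=\sum_k\langle p_kp_k^\perp J_\xi,J_\xi\rangle=\al n\,j_\xi.\]
So $\nabla J_\xi$ equals its projection, which is the second formula (\ref{up}). By orthogonality it implies $\langle\Gamma\psi_{\ka\xi},J_\eta\rangle=\langle\psi_{\ka\xi},\nabla J_\eta\rangle=\delta_{\xi\eta}j_\xi$, which is the first one.
\end{proof}

\begin{prop}\label{bases}
For every partition $\xi$ one has
\[\sum_{\eta:\,\xi\nearrow\eta}\frac{\pi_{\xi\eta}}{j_\xi}\,\psi_{\xi\eta}\otimes\psi_{\xi\eta}
=\frac{J_\xi\otimes J_\xi}{j_\xi}+\sum_{\ka:\,\ka\nearrow\xi}\frac{\pi_{\ka\xi}}{j_\ka}\,w\psi_{\ka\xi}\otimes w\psi_{\ka\xi}.\]
\end{prop}

\begin{proof}
The vectors $J_\xi$ and $w\psi_{\ka\xi}$ form an orthogonal basis of their span $Z$. By (\ref{shift}) and (\ref{up}) this space is stable under $L$. It contains $J_\xi$, hence every $\psi_{\xi\eta}$. A diagram has one more addable node than removable nodes, so the $\psi_{\xi\eta}$ form a second orthogonal basis of $Z$. The tensor $\sum\chi\otimes\chi/\langle\chi,\chi\rangle$, summed over an orthogonal basis, does not depend on that basis. Since multiplication by $w$ is an isometry, this is the statement.
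\end{proof}

\section{Removing a leaf}

We attach variables $w_1,w_2,w_3$ to the three sets of power sums $p,q,\bq$. We denote by $\Gamma_i$ and $\nabla_i$ the corresponding operators, and define
\[\Psi=\sum_{\ka\nearrow\xi}\frac{\pi_{\ka\xi}}{j_\ka}\,\psi_{\ka\xi}(w_1;p)\,\psi_{\ka\xi}(w_2;q)\,\psi_{\ka\xi}(w_3;\bq).\]
One may think of $\Psi$ as a series of maps with a root edge, the $w_i$ recording the degrees of the face and of the two vertices at the root. Setting $w_2=0$ then makes one end of the root edge a leaf. This picture is not used in the proofs.

\begin{theo}\label{leaf}
One has
\[\Gamma_2\Gamma_3\Psi=\nabla_1\tau,\qquad\Psi\big|_{w_2=0}=\tau+w_1w_3\,\Gamma_2\Psi,\]
together with the relations obtained by permuting the indices $1,2,3$.
\end{theo}

\begin{proof}
The first relation follows from the two formulas (\ref{up}). For the second, write Proposition~\ref{bases} in the variables $(w_1;p)$ and $(w_3;\bq)$, multiply by $J_\xi(q)$ and sum over $\xi$. On the left use $J_\xi=\psi_{\xi\eta}|_{w=0}$, and on the right use $J_\xi=\Gamma\psi_{\ka\xi}$.
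\end{proof}

\section{A bilinear identity}

In this section and the next one we specialize
\begin{equation}\label{spec}
q_1=a+u,\quad\bq_1=\ba+\bu,\qquad q_k=u,\quad\bq_k=\bu\quad(k\ge2),
\end{equation}
where $a,\ba,u,\bu$ are indeterminates. Then $\tau$ and $F$ are formal series in the $p_k$ with polynomial coefficients. We denote by $\tau_0$ and $F_0$ their values at $a=\ba=0$, so that
\[\tau_0=\sum_\xi\frac{(u)_\xi(\bu)_\xi}{j_\xi}\,J_\xi(p).\]

\begin{theo}\label{bilinear}
Under the specialization (\ref{spec}) one has
\[F=p[e]+\sigma_fF_0,\]
where
\[f(w)=\frac{w}{(1-aw)(1-\ba w)},\qquad e(w)=a\ba w-u\log(1-\ba w)-\bu\log(1-aw).\]
\end{theo}

Equivalently, let $C_\xi(a,u)$ be the value of $J_\xi$ at $(a+u,u,u,\ldots)$. For any alphabet $X$, writing $f(X)=\{f(x),\,x\in X\}$, we have
\begin{multline*}
\sum_\xi\frac{C_\xi(a,u)\,C_\xi(\ba,\bu)}{j_\xi}\,J_\xi(X)\\
=\prod_{x\in X}\frac{\exp(a\ba x/\al)}{(1-\ba x)^{u/\al}(1-ax)^{\bu/\al}}\ \sum_\xi\frac{(u)_\xi(\bu)_\xi}{j_\xi}\,J_\xi(f(X)).
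\end{multline*}
When $X$ has one letter, this is the classical bilinear generating function of Charlier polynomials.

\begin{proof}
Write $w=w_1$, $\Gamma=\Gamma_1$, $\nabla=\nabla_1$, and put
\[A=\Gamma_3\Psi\big|_{w_2=0},\qquad\bar A=\Gamma_2\Psi\big|_{w_3=0}.\]
After specialization $\Gamma_3\chi=\ba\,\chi|_{w_3=0}+\bu\,\chi|_{w_3=1}$, so that
\begin{equation}\label{two}
\Gamma_3(w_3\chi)=\Gamma_3\chi-\ba\,\chi|_{w_3=0}.
\end{equation}
Apply $\Gamma_3$ to the second relation of Theorem~\ref{leaf}, and use the first relation. Doing the same with the indices $2,3$ exchanged, we get
\[A=(\ba+\bu)\tau+w(\nabla\tau-\ba\bar A),\qquad\bar A=(a+u)\tau+w(\nabla\tau-aA).\]
Elimination of $\bar A$ yields
\begin{equation}\label{A}
(1-a\ba w^2)A=\big(\ba+\bu-\ba(a+u)w\big)\tau+w(1-\ba w)\nabla\tau.
\end{equation}

On the other hand, setting $w_2=0$ in $\nabla_2\tau=\Gamma_1\Gamma_3\Psi$ gives $\al\,\partial\tau/\partial a=\Gamma A$. For any series $g(w)$ with coefficients free of the $p_k$, we have
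\[\Gamma(g\tau)=p[wg]\,\tau,\qquad\Gamma(g\nabla\tau)=\al V_{wg}\tau.\]
Therefore (\ref{A}) implies the first order equation
\begin{equation}\label{pde}
\frac{\partial F}{\partial a}-V_vF=p[\varphi],
\end{equation}
with
\[v=\frac{w^2(1-\ba w)}{1-a\ba w^2},\qquad\varphi=\frac{w\big(\ba+\bu-\ba(a+u)w\big)}{1-a\ba w^2}.\]

From $1/f=1/w-a-\ba+a\ba w$ we see that $\partial f/\partial a=vf'$. Thus the derivation $\partial/\partial a-V_v$ annihilates every $p[f^k]$, hence also $\sigma_fF_0$. Next, the three terms of $e$ contribute respectively
\[\ba w-a\ba w^2,\qquad-u\ba w^2,\qquad\bu w\]
to $(1-a\ba w^2)(\partial e/\partial a-ve')$. Hence $\partial e/\partial a-ve'=\varphi$, and $p[e]+\sigma_fF_0$ is a solution of (\ref{pde}).

Consequently $R=F-p[e]-\sigma_fF_0$ satisfies $\partial R/\partial a=V_vR$. Suppose $R\neq0$ and consider its homogeneous component of lowest degree. Since $V_v$ raises the degree, this component does not depend on $a$. By the symmetry $(a,u)\leftrightarrow(\ba,\bu)$ it does not depend on $\ba$. But $R$ vanishes at $a=\ba=0$, a contradiction.
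\end{proof}

\section{A recurrence without subtraction}

Let $F_*$ be the value of $F$ at $a=-u$, $\ba=-\bu$, that is at $q_1=\bq_1=0$. Only partitions $\mu,\nu$ without part $1$ contribute to it. Theorem~\ref{bilinear} gives
\begin{equation}\label{star}
F_*=p[e_*]+\sigma_{f_*}F_0,
\end{equation}
\[f_*=\frac{w}{(1+uw)(1+\bu w)},\qquad e_*=u\bu w-u\log(1+\bu w)-\bu\log(1+uw).\]
Positivity is not visible on this formula. We shall obtain it by rewriting the Tutte equation of $F_0$ in the new variable. For orientable maps, this way of passing to maps without leaves goes back to Norbury~\cite{N}, see also~\cite{DN}.

Put
\[S=\frac{f_*}{wf_*'}=\frac{(1+uw)(1+\bu w)}{1-u\bu w^2},\qquad N(w)=DF_*,\qquad M(w)=SN+u\bu w.\]
We denote by $p_y[\,\cdot\,]$ the linear operation which replaces $y^k$ by $p_k$ for $k\ge1$, treating all other variables as constants.

\begin{prop}\label{rec}
One has
\begin{multline}\label{norb}
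N=\frac{w}{1-u\bu w^2}\Big(S\,(N^2+\al DN)+b\,wM'\Big)\\
+p_y\Big[\frac{wy}{1-u\bu wy}\cdot\frac{M(w)-M(y)}{w-y}\Big].
\end{multline}
\end{prop}

\begin{proof}
By (\ref{down}) and (\ref{up}),
\[\tau_0=\sum_{\ka\nearrow\xi}\frac{\pi_{\ka\xi}}{j_\ka}(u)_\ka(\bu)_\ka\,\psi_{\ka\xi},\qquad
\nabla\tau_0=\sum_{\ka\nearrow\xi}\frac{\pi_{\ka\xi}}{j_\ka}(u)_\xi(\bu)_\xi\,\psi_{\ka\xi}.\]
Hence $\nabla\tau_0=(u+L)(\bu+L)\tau_0$. Let $N_0=DF_0$, so that $L\tau_0=w\nabla\tau_0=N_0\tau_0$. Computing $L(N_0\tau_0)$ by (\ref{lax}), we recover the known Tutte equation~\cite{LC,CD}
\begin{multline}\label{tutte}
N_0/w-u\bu-(u+\bu)N_0-N_0^2\\
=\al DN_0+b\,wN_0'+p_y\Big[y\,\frac{N_0(w)-N_0(y)}{w-y}\Big].
\end{multline}

We apply $\sigma_{f_*}$ to this equation and then replace $w$ by $f_*(w)$. A direct computation gives $e_*'=-u\bu/S$. So by (\ref{chain}) and (\ref{star}) the series $N_0$ becomes
\[S\,D(\sigma_{f_*}F_0)=S(N-we_*')=M.\]
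Since $1/f_*=1/w+u+\bu+u\bu w$, the left-hand side of (\ref{tutte}) becomes
\[(M-u\bu w)(1/w-M)=SN\,(1/w-u\bu w-SN)=N/f_*-S^2N^2.\]
Applying (\ref{chain}) to each coefficient of $N_0$, we see that $DN_0$ becomes $S\,DM=S^2DN$. The series $wN_0'$ becomes $SwM'$. The last term becomes
\[p_y\Big[f_*(y)\,\frac{M(w)-M(y)}{f_*(w)-f_*(y)}\Big]
=\frac1{f_*(w)}\,p_y\Big[\frac{wy}{1-u\bu wy}\cdot\frac{M(w)-M(y)}{w-y}\Big],\]
because $1/f_*(y)-1/f_*(w)=(w-y)(1-u\bu wy)/(wy)$. It remains to multiply by $f_*$ and to use $f_*S=w/(1-u\bu w^2)$.
\end{proof}

With the grading $\deg w=1$, $\deg p_k=k$, the component of degree $n$ of the right-hand side of (\ref{norb}) involves only components of $N$ of smaller degree. Thus (\ref{norb}) determines $N$. Its first terms are
\[N=u\bu\,(bw^2+wp_1)+u\bu\big((\al+2b^2)w^3+2b\,w^2p_1+b\,wp_2+wp_1^2\big)+\cdots\]

\section{Positivity}

\begin{proof}[Proof of Theorem~\ref{main}]
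We keep the specialization (\ref{spec}), but we take $q_1,\bq_1,u,\bu$ as independent variables. Besides the degree we use a second grading, called the \emph{level}:
\[\begin{array}{c|c|c|c|c}
\text{variable}&q_1,\ \bq_1,\ u,\ \bu,\ b&\al&w,\ y&p_k\\ \hline
\text{level}&1&2&-1&1-k
\end{array}\]
Say that a series is \emph{positive of level $i$} if it can be written as a sum of monomials of level $i$ in these variables, with nonnegative integer coefficients.

Firstly we show that $N$ is positive of level $1$. The series $S$, $(1-u\bu w^2)^{-1}$ and $(1-u\bu wy)^{-1}$ are positive of level $0$, and $u\bu w$ has level $1$. The operations $D$, $w\,d/dw$, $p_y$ and the divided difference preserve positivity. They change the level by $-1$, $0$, $1$ and $1$ respectively. The assertion follows from (\ref{norb}) by induction on the degree.

Secondly we restore the parts $1$. The equations
\[P=q_1+u\,\frac{w\bar P}{1-w\bar P},\qquad\bar P=\bq_1+\bu\,\frac{wP}{1-wP}\]
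have a unique solution in power series of $w$, and $P,\bar P$ are positive of level $1$. Put
\[B=\frac1{1-w\bar P},\qquad\bar B=\frac1{1-wP},\qquad\zeta=wB\bar B.\]
Then $\zeta$ is positive of level $-1$. We have $P=a+uB$ and $\bar P=\ba+\bu\bar B$, whence
\begin{equation}\label{trees}
(1-\ba w)B=1+\bu\zeta,\qquad(1-aw)\bar B=1+u\zeta.
\end{equation}
The product of these two relations says that $f=f_*\circ\zeta$. So $\sigma_f=\sigma_\zeta\sigma_{f_*}$, and Theorem~\ref{bilinear} together with (\ref{star}) gives
\[F=p[e-e_*\circ\zeta]+\sigma_\zeta F_*.\]

From $e_*'=-u\bu\,wf_*'/f_*$ we get $(e_*\circ\zeta)'=-u\bu\,\zeta f'/f$. Using (\ref{trees}) we obtain
\begin{equation*}
\begin{split}
w(e-e_*\circ\zeta)'&=a\ba w+\frac{u\ba w}{1-\ba w}+\frac{\bu aw}{1-aw}
+u\bu\zeta\Big(1+\frac{\ba w}{1-\ba w}+\frac{aw}{1-aw}\Big)\\
&=a\ba w+u\ba wB+\bu aw\bar B+u\bu\zeta\\
&=wP\bar P.
\end{split}
\end{equation*}
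By (\ref{chain}) it follows that
\[DF=wP\bar P+w\zeta'\cdot\big(\sigma_\zeta(N/w)\big)\Big|_{w\to\zeta(w)}.\]
Here $N/w$ is a power series, and both substitutions preserve positivity and level. Therefore $DF$ is positive of level $1$.

Finally replace $w^k$ by $p_k$ in $DF$. The result is positive of level $2$, and it equals
\[\sum_kkp_k\frac{\partial F}{\partial p_k}
=\sum_{\la,\mu,\nu}h_{\la\mu\nu}\,p_\la\;q_1^{m_1(\mu)}u^{l(\mu)-m_1(\mu)}\;\bq_1^{\,m_1(\nu)}\bu^{\,l(\nu)-m_1(\nu)}.\]
The monomial $p_\la q_1^mu^{l-m}\bq_1^{\,\bar m}\bu^{\,\bar l-\bar m}$ has level $l(\la)-n+l+\bar l$. Its coefficient therefore belongs to $\mathcal P_{n+2-l(\la)-l-\bar l}$.
\end{proof}

From now on $q$ and $\bq$ are again arbitrary. We write $\epsilon=(1,0,0,\ldots)$, $\al p=(\al p_1,\al p_2,\ldots)$ and
\[\hat F(p,q,\bq)=\al^{-1}F(\al p,q,\bq)=\sum_{\la,\mu,\nu}\frac{\al^{l(\la)-1}h_{\la\mu\nu}}{|\la|}\,p_\la q_\mu\bq_\nu.\]
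The following relations are standard.

\begin{prop}\label{gen}
One has
\begin{align}
\sum_{\la,\mu,\nu}c^\la_{\mu\nu}\,\frac{p_\la}{z_\la}\,q_\mu\bq_\nu&=\exp\hat F(p,q,\bq),\label{genc}\\
\sum_{\la,\mu,\nu}g^\la_{\mu\nu}\,p_\la\,\frac{q_\mu}{z_\mu}\frac{\bq_\nu}{z_\nu}&=\exp\big(\hat F(p,q+\epsilon,\bq+\epsilon)-p_1\big).\label{geng}
\end{align}
\end{prop}

\begin{proof}
The first formula restates (\ref{tau}). The definition of Jack characters amounts to $J_\xi(q+\epsilon)=\sum_\mu\Ch_\mu(\xi)\,q_\mu/z_\mu$. So (\ref{cauchy}) gives
\[\sum_\xi\frac{J_\xi(\al p)}{j_\xi}\,\Ch_\la(\xi)=p_\la\exp(p_1).\]
Hence $\tau(\al p,q+\epsilon,\bq+\epsilon)$ is $\exp(p_1)$ times the left-hand side of (\ref{geng}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cor}]
If $\mu$ and $\nu$ are elementary, the corresponding sum in Theorem~\ref{main} has a single term. As $h_{\la\mu\nu}$ is symmetric in its three indices, this proves (i).

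For such a triple it follows that $\al^{l(\la)-1}h_{\la\mu\nu}\in\mathcal P_d$ with $d=\|\mu\|+\|\nu\|-\|\la\|$. This number is additive under unions of partitions, and it is unchanged when parts $1$ are added or removed.

An elementary partition remains elementary when some parts are deleted or parts $1$ are added. So under the hypotheses of (ii) and (iii), the required coefficients of (\ref{genc}) and (\ref{geng}) involve only numbers $h$ covered by (i). The term $-p_1$ in (\ref{geng}) is cancelled by the term $p_1(1+q_1)(1+\bq_1)$ of $\hat F$.

Hence $c^\la_{\mu\nu}$ and $g^\la_{\mu\nu}$ have the form $\sum_ia_i\al^ib^{d-2i}$ with nonnegative rational $a_i$. They belong to $\mathbf Z[b]$ by the integrality theorems of~\cite{BD} and~\cite{BDD,T}. Since the lowest term of $(1+b)^ib^{d-2i}$ is $b^{d-2i}$, the $a_i$ are integers.
\end{proof}

\section{The case of two rows}

For $|\la|=n$ we abbreviate $h_\la=h_{\la,(n),(n)}$. These are the coefficients studied in~\cite{KV}. Let $\chi$ be the coefficient of $u\bu$ in $N_0$. Equation (\ref{tutte}) gives $\chi/w=1+L\chi$, hence
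\[\sum_{|\la|=n}h_\la\,p_\la=\Gamma\,(Lw)^{n-1}(1),\]
where $w$ acts by multiplication. For $n=1,2,3$ this sum equals
\[p_1,\qquad bp_2+p_1^2,\qquad(\al+2b^2)p_3+3b\,p_2p_1+p_1^3.\]

\begin{theo}\label{rows}
For all $r,s\ge1$ one has
\[\Ch_r\Ch_s=\Ch_{r,s}+rs\sum_{\la}\frac{\al^{l(\la)-1}h_\la}{|\la|}\sum_{\mathbf i,\mathbf j}\ \prod_{k=1}^{l(\la)}\binom{i_k-1}{\la_k-1}\binom{j_k-1}{\la_k-1}\,\Ch_{\mathbf i+\mathbf j-\la}.\]
Here $\la$ runs over partitions with $1\le|\la|\le\min(r,s)$. The second sum is over compositions $\mathbf i$ of $r$ and $\mathbf j$ of $s$ with $l(\la)$ parts, such that $i_k,j_k\ge\la_k$. The partition $\mathbf i+\mathbf j-\la$ has parts $i_k+j_k-\la_k$.
\end{theo}

\begin{proof}
In (\ref{geng}) take $q_k=ut^k$ and $\bq_k=\bu\bar t^k$ for all $k\ge1$. The series $F$ is unchanged when a factor $t^k$ is moved from each $q_k$ to each $p_k$, and likewise for $\bq$. So we may apply Theorem~\ref{bilinear} with $a=1/t$, $\ba=1/\bar t$ and $w$ replaced by $t\bar tw$. Then $f$ and $e$ become
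\[\tilde f=\frac{t\bar tw}{(1-tw)(1-\bar tw)},\qquad\tilde e=w-u\log(1-tw)-\bu\log(1-\bar tw).\]
Modulo $u^2$ and $\bu^2$, the argument of the exponential in (\ref{geng}) is
\[u\sum_{r\ge1}\frac{t^rp_r}{r}+\bu\sum_{s\ge1}\frac{\bar t^sp_s}{s}
+u\bu\sum_\la\frac{\al^{l(\la)-1}h_\la}{|\la|}\prod_{k=1}^{l(\la)}p[\tilde f^{\la_k}].\]
Moreover
\[p[\tilde f^m]=\sum_{i,j\ge m}\binom{i-1}{m-1}\binom{j-1}{m-1}\,t^i\bar t^j\,p_{i+j-m}.\]
We conclude by taking the coefficient of $u\bu\,t^r\bar t^s$.
\end{proof}

This gives the table of the introduction. It can be compared with the data of~\cite{La}, where $K_\mu$ denotes the expansion of $\Ch_\mu$ in free cumulants and $|\xi|=\al R_2$. For $(r,s)=(3,2)$ we find
\begin{equation*}
\begin{split}
\tilde K_{3,2}={}&6K_4-6\beta K_3+6\al(\al R_2-2)K_2\\
={}&\al^4(6R_5+6R_3R_2)+\al^3\beta(30R_4+12R_2^2)\\
&+(18\al^3+48\al^2\beta^2)R_3+(24\al^2\beta+24\al\beta^3)R_2,
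\end{split}
\end{equation*}
which is the value listed there.

\section{Final remarks}

We mention two limits of these results. Firstly, Goulden and Jackson also asked for a statistic on maps which gives the exponent of $b$ and vanishes exactly on orientable maps. In the cases of Theorem~\ref{cor} such a statistic exists, because $h_{\la\mu\nu}\in\mathbf N[b]$ and its values at $b=0,1$ are the required counts. We have not described a natural one.

Secondly, Theorem~\ref{leaf} holds for three arbitrary sets of power sums, but we could turn it into a closed equation only because both $q$ and $\bq$ satisfy a relation of the form (\ref{two}). If only one of them does, the elimination leading to (\ref{A}) is no longer possible. The positivity of $\Ch_r\Ch_\nu$ for arbitrary $r$ and $\nu$ therefore needs a further idea.

\end{document}
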